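\documentclass[a4paper,reqno,11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,scale={0.72,0.74},marginratio={1:1}]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\lecx}{\le_{\textup{cx}}}
\newcommand{\Pdown}{\underline{\mathcal P}}
\newcommand{\Pup}{\bar{\mathcal P}}
\newcommand{\mud}{\mu_{\underline{\mathcal P}(\nu)}}
\newcommand{\nuu}{\nu_{\bar{\mathcal P}(\mu)}}
\DeclareMathOperator{\co}{co}
\renewcommand{\rho}{\varrho}

\title[Wasserstein projections in the convex order]{Wasserstein projections in the convex order: a short proof by sorting the displacement}
\author{Claude}
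\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Alfonsi, Corbetta and Jourdain introduced two Wasserstein projections in the convex order and computed them on the real line by means of a convex hull. We give a short proof of their formulas under the same hypotheses. Once the displacement of a competitor is sorted in increasing order, its primitive is convex and therefore lies below the hull. This gives the optimality of both projections, for all exponents at once, without compactness, duality, approximation or any study of an unknown minimizer. We also reprove their existence and uniqueness theorems in dimension $d$, starting from a single nearest point problem in $L^\rho(\mu)$.
\end{abstract}

\maketitle

\section{Introduction}

For $\rho\ge1$, let $\cP_\rho(\R^d)$ be the set of probability measures on $\R^d$ which integrate $|x|^\rho$. Two measures $\mu,\nu\in\cP_1(\R^d)$ are in the convex order, written $\mu\lecx\nu$, when $\int\phi\,d\mu\le\int\phi\,d\nu$ for every convex $\phi:\R^d\to\R$, the integrals taking values in $(-\infty,+\infty]$. This relation is usually lost when the measures are replaced by samples, which is an obstacle to the discretization of martingale optimal transport. To restore it, Alfonsi, Corbetta and Jourdain~\cite{ACJ} project $\mu$ on the first, or $\nu$ on the second, of the sets\footnote{Measures without a first moment are allowed in~\cite{ACJ}. They are at infinite $W_\rho$ distance from $\cP_\rho(\R^d)$, so nothing is lost by leaving them out. We quote~\cite{ACJ} with the numbering of its arXiv version.}
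$$\Pdown(\nu)=\{\eta\in\cP_1(\R^d):\eta\lecx\nu\},\qquad \Pup(\mu)=\{\eta\in\cP_1(\R^d):\mu\lecx\eta\}.$$
The projections are taken for the Wasserstein distance $W_\rho(\mu,\eta)=\min\|X-Z\|_\rho$, where $\|\cdot\|_\rho$ is the $L^\rho$ norm and the minimum runs over random vectors $X\sim\mu$, $Z\sim\eta$. Our main concern is their explicit solution on the line. If $\psi$ is the convex hull of
$$G(q)=\int_0^q\big(F_\mu^{-1}(p)-F_\nu^{-1}(p)\big)dp,\qquad q\in[0,1],$$
where $F_\mu^{-1}$ and $F_\nu^{-1}$ are the quantile functions, then the projections have quantile functions $F_\mu^{-1}-\psi'$ and $F_\nu^{-1}+\psi'$, whatever $\rho>1$.

That the projection of $\mu$ on the line is the same for all convex costs was discovered by Gozlan, Roberto, Samson, Shu and Tetali~\cite{GRSST}. For discrete measures, they use the geometry of the permutation polytope to show that the optimal displacement is majorized by all the others, and they conclude by approximation. The proof of the formula in~\cite{ACJ} starts from the existence of a minimizer. It shows by an improvement procedure that the displacement of this minimizer is monotone (Lemma~2.6 there, and Lemma~A.6 for the projection of $\nu$). It then identifies an infimum of the laws of the monotone displacements in the lattice of the convex order (Lemma~A.4). Shu~\cite{Shu} obtains the independence of the cost from duality and the Hopf--Lax formula. Backhoff-Veraguas, Beiglb\"ock and Pammer~\cite{BBP} characterize the optimal map geometrically, through a monotonicity principle and the irreducible decomposition of martingale couplings. For $\rho=2$, Kim, Kim and Natale~\cite{KKN} reach a description in terms of quantile functions through the duality with metric extrapolation. The formulas themselves are the starting point of the Lipschitz estimates of Jourdain, Margheriti and Pammer~\cite{JMP}.

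Our observation is that there is no need to reduce to competitors with a monotone displacement. Let $\eta\lecx\nu$, let $f=F_\mu^{-1}-F_\eta^{-1}$ be its displacement and let $f^\uparrow$ be the increasing rearrangement of $f$. Then
$$\int_0^qf^\uparrow\le\int_0^qf\le G(q),$$
with equalities at $q=1$. The left-hand side is convex in $q$, hence at most $\psi(q)$. This says that the law of $\psi'$ is below the law of $f$ in the convex order, so that $\|\psi'\|_\rho\le\|f\|_\rho=W_\rho(\mu,\eta)$. Whether $f^\uparrow$ is itself the displacement of a competitor does not matter, and the same lines apply to the projection of $\nu$.

The ingredients are classical. The first inequality above is that of Hardy and Littlewood. The fact that the slope of a taut string minimizes all convex costs simultaneously is well known in operations research and in isotonic regression, see Veinott~\cite{Veinott} and Barlow and Brunk~\cite{BB}. Within the present subject, the closest precedents are the comparison of monotone displacements in~\cite{ACJ} and a comparison of partial sums in \cite[Section~2.4]{Shu}, which treats discrete measures for which $G$ is already convex. What we contribute is the direct route to the general theorem.

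We prove the three theorems of~\cite{ACJ} in full. Section~\ref{secmu} deals with the projection of $\mu$, first in any dimension (Theorem~2.1 of~\cite{ACJ}) and then on the line (Theorem~2.5 of~\cite{ACJ}). The one-dimensional part, Section~\ref{secd1}, can be read on its own and contains the main simplification. In higher dimension the gain is more modest: one minimization in $L^\rho(\mu)$ replaces two compactness arguments on sets of measures. Section~\ref{secapprox} recalls an approximation estimate, which is needed in Section~\ref{secnu} for the projection of $\nu$ (Theorem~4.1 of~\cite{ACJ}). No result of~\cite{ACJ} or of the theory of weak transport is used, and the classical results we rely on are stated where they are needed.

\section{Projection of $\mu$ on the measures below $\nu$ in the convex order}\label{secmu}

\subsection{Existence and uniqueness}

Given a Markov kernel $R$ on $\R^d$, we write $\mu R=\int R(x,\cdot)\mu(dx)$ and $m_R(x)=\int yR(x,dy)$. The latter is defined $\mu$-a.e. as soon as $\mu R\in\cP_1(\R^d)$. Like~\cite{ACJ}, we use Strassen's theorem~\cite[Theorem~8]{Strassen}: if $\eta\lecx\nu$ in $\cP_1(\R^d)$, there is a kernel $P$, called a martingale kernel, such that $\eta P=\nu$ and $m_P(x)=x$ for $\eta$-a.e. $x$. For $\mu,\nu\in\cP_\rho(\R^d)$, the barycentric transport cost of Gozlan, Roberto, Samson and Tetali~\cite{GRST} is
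\begin{equation}\label{defV}
V_\rho(\mu,\nu)=\inf_{R:\mu R=\nu}\left(\int|x-m_R(x)|^\rho\mu(dx)\right)^{1/\rho}=\inf_{X\sim\mu,\,Y\sim\nu}\big\|X-\E[Y|X]\big\|_\rho .
\end{equation}

\begin{theorem}[{\cite[Theorem~2.1]{ACJ}}]\label{thmd}
Let $\rho\ge1$ and $\mu,\nu\in\cP_\rho(\R^d)$. The infimum in~\eqref{defV} is attained and
$$V_\rho(\mu,\nu)=\min_{\eta\in\Pdown(\nu)}W_\rho(\mu,\eta).$$
When $\rho>1$, there is a map $T_\star$ such that $m_R=T_\star$ $\mu$-a.e. for every optimal kernel $R$. The only optimal $\eta$ is then $\mu^\rho_{\Pdown(\nu)}:=T_\star\#\mu$, and the only optimal transport plan from $\mu$ to this measure is $\mu(dx)\delta_{T_\star(x)}(dy)$.
\end{theorem}

We obtain $T_\star$ as the point nearest to the identity in a convex set of maps. For $\rho=2$, the projection is lifted to a Hilbert space in a similar way in \cite[Section~2]{AJ}, \cite[Section~3]{KKN} and, for finitely supported $\mu$, in \cite[Section~4]{BGMN}. These works take the existence and uniqueness of the projection as an input.

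\begin{proof}
We first check that
\begin{equation}\label{defC}
\cC:=\{T\in L^\rho(\mu;\R^d):T\#\mu\lecx\nu\}=\{m_R:\mu R=\nu\}.
\end{equation}
Jensen's inequality gives $\supset$. Conversely, if $T\in\cC$ and $P$ is a martingale kernel from $T\#\mu$ to $\nu$, then $R(x,\cdot)=P(T(x),\cdot)$ satisfies $\mu R=\nu$ and $m_R=T$.

By its second description, $\cC$ is non-empty and convex. It is closed, since for convex $\phi$ the functional $T\mapsto\int\phi(T)d\mu$ is lower semicontinuous on $L^\rho$ (subtract an affine minorant from $\phi$ and apply Fatou's lemma). The test functions $|y|^\rho$ and $(|y|-M)^+$, $M\to\infty$, show that $\cC$ is bounded in $L^\rho$ and uniformly integrable. So $\cC$ is weakly compact, by reflexivity if $\rho>1$ and by the Dunford--Pettis theorem if $\rho=1$. The norm being weakly lower semicontinuous, the identity has a nearest point $T_\star$ in $\cC$, which is unique for $\rho>1$ by strict convexity. By~\eqref{defC}, this proves the assertions about kernels.

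Now let $X\sim\mu$ and $Z\sim\eta\in\Pdown(\nu)$, and write $\E[Z|X]=T(X)$. By Jensen's inequality, $T\in\cC$ and
$$\|X-Z\|_\rho\ge\|X-T(X)\|_\rho\ge\|X-T_\star(X)\|_\rho=V_\rho(\mu,\nu).$$
The admissible choice $Z=T_\star(X)$ gives equality. For $\rho>1$ it is the only one: equality in the first step forces $Z=T(X)$ a.s. by strict convexity, and equality in the second forces $T=T_\star$.
\end{proof}

\subsection{The real line}\label{secd1}

For $\eta\in\cP_1(\R)$, let $F_\eta(x)=\eta((-\infty,x])$ and $F_\eta^{-1}(p)=\inf\{x:F_\eta(x)\ge p\}$, $p\in(0,1)$. We regard functions on $(0,1)$ as random variables under the Lebesgue measure. Then $F_\eta^{-1}$ has law $\eta$. Conversely, a non-decreasing left-continuous function $c$ is the quantile function of its own law, because $\{c\le x\}$ has measure at least $p$ exactly when $c(p)\le x$. We use two textbook facts, \cite[Theorem~3.A.5]{ShSh} and \cite[Proposition~2.17]{San}: for $\eta,\eta'\in\cP_1(\R)$ and $\rho\ge1$,
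\begin{gather}
\eta\lecx\eta'\iff\int_0^qF_\eta^{-1}\ge\int_0^qF_{\eta'}^{-1}\ \text{ for all $q\in[0,1]$, with equality at $q=1$},\label{cxq}\\
W_\rho(\eta,\eta')=\|F_\eta^{-1}-F_{\eta'}^{-1}\|_\rho\in[0,+\infty].\label{wq}
\end{gather}
The convex hull $\co H$ of a continuous function $H:[0,1]\to\R$ is its greatest convex minorant. It is continuous, equal to $H$ at $0$ and $1$, and affine on every open interval where it is strictly below $H$. These standard properties are checked in Lemma~\ref{lemhull}.

Given $\mu,\nu\in\cP_1(\R)$, we set
$$a=F_\mu^{-1},\quad b=F_\nu^{-1},\quad A(q)=\int_0^qa,\quad B(q)=\int_0^qb,\quad G=A-B,\quad\psi=\co G,$$
and we denote by $h(p)=\psi'(p-)$ the left derivative of $\psi$. Thus $h$ is non-decreasing, left-continuous and integrable, $\psi(q)=\int_0^qh$ and $\psi(1)=G(1)$.

\begin{theorem}[{\cite[Theorem~2.5]{ACJ}}]\label{thm1}
Let $\mu,\nu\in\cP_1(\R)$.
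\begin{enumerate}
\item[(i)] There is a measure $\mud\in\Pdown(\nu)$ such that $\int_0^qF_{\mud}^{-1}=\int_0^qF_\mu^{-1}-\psi(q)$ for all $q\in[0,1]$.
\item[(ii)] For every $\rho\ge1$, this measure minimizes $W_\rho(\mu,\cdot)$ on $\Pdown(\nu)$. If $\rho>1$ and $\mu,\nu\in\cP_\rho(\R)$, it is the only minimizer, so that $\mu^\rho_{\Pdown(\nu)}=\mud$.
\item[(iii)] The map $T(x)=F_\mu^{-1}(F_\mu(x))-\psi'(F_\mu(x)-)$ is non-decreasing, $T\#\mu=\mud$ and, for every $\rho\ge1$,
$$W_\rho^\rho(\mu,\mud)=\int_\R|x-T(x)|^\rho\mu(dx)=\int_0^1|h|^\rho.$$
\end{enumerate}
\end{theorem}

When $F_\mu(x)\in\{0,1\}$, $T(x)$ is understood as the limit of $a-h$ at that endpoint. Before proving the theorem we establish two lemmas. The first gives optimality, and the second shows that $a-h$ is a quantile function.

\begin{lemma}\label{lemsort}
Let $f\in L^1(0,1)$ satisfy
\begin{equation}\label{below}
\int_0^qf\le G(q)\ \text{ for all $q\in[0,1]$, with equality at $q=1$}.
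\end{equation}
Then $\mathrm{Law}(h)\lecx\mathrm{Law}(f)$. In particular $\|h\|_\rho\le\|f\|_\rho$ for all $\rho\ge1$. If $\rho>1$ and $\|f\|_\rho=\|h\|_\rho<\infty$, then $f=h$ a.e.
\end{lemma}

\begin{proof}
Let $f^\uparrow$ be the quantile function of the law of $f$. For $q\in(0,1)$ and $t=f^\uparrow(q)$,
$$\int_0^q(t-f)\le\int_0^1(t-f)^+=\int_0^1(t-f^\uparrow)^+=\int_0^q(t-f^\uparrow),$$
so that $\int_0^qf^\uparrow\le\int_0^qf\le G(q)$. Thus $q\mapsto\int_0^qf^\uparrow$ is a convex minorant of $G$. Therefore $\int_0^qf^\uparrow\le\psi(q)=\int_0^qh$, with both sides equal to $G(1)$ at $q=1$, and~\eqref{cxq} gives the convex order. For the last assertion, $(f+h)/2$ also satisfies~\eqref{below}, so its norm is at least $\|h\|_\rho$, and strict convexity forces $f=h$.
\end{proof}

The next statement is Lemma~A.2 of~\cite{ACJ}, where it is proved by a case analysis of the convexity inequality. We take a second hull instead, much as one uses an auxiliary obstacle problem to prove the Lewy--Stampacchia inequality.

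\begin{lemma}\label{lemconvex}
The function $C=A-\psi$ is convex.
\end{lemma}

\begin{proof}
Let $K=\co C$. Since $\psi\le A-B$ and $B$ is convex, $B\le K\le C$. Suppose that $K\ne C$ and let $(r,s)$ be a connected component of the open set $\{K<C\}\subset(0,1)$. On $(r,s)$ we also have $B<C$, that is $\psi<G$, so both hulls $K$ and $\psi$ are affine there. Then $C-K=A-\psi-K$ is convex on $[r,s]$, zero at both ends and positive inside, which is impossible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm1}]
(i) The integrable function $c=a-h$ is the left derivative of $C$. By Lemma~\ref{lemconvex} it is non-decreasing and left-continuous, hence the quantile function of a measure $\mud$. As $C\ge B$ with equality at $1$, \eqref{cxq} gives $\mud\lecx\nu$.

(ii) If $\eta\lecx\nu$, then $f=a-F_\eta^{-1}$ satisfies~\eqref{below}, by~\eqref{cxq}. By~\eqref{wq} and Lemma~\ref{lemsort},
$$W_\rho(\mu,\eta)=\|f\|_\rho\ge\|h\|_\rho=W_\rho(\mu,\mud).$$
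If $\mu,\nu\in\cP_\rho(\R)$, the choice $\eta=\nu$ shows that $\|h\|_\rho<\infty$. For $\rho>1$, equality then forces $f=h$, that is $\eta=\mud$.

(iii) Extend $c$ to $[0,1]$ by its limits. Then $T=c\circ F_\mu$ is non-decreasing. Since $a=c+h$ with $c$ and $h$ non-decreasing,
\begin{equation}\label{incr}
0\le c(p')-c(p)\le a(p')-a(p)\quad\text{for }0<p\le p'<1.
\end{equation}
If $F_\mu$ takes the value $0$ or $1$, then $a$, and hence $c$, is bounded near that endpoint, so $T$ is finite. For $p\in(0,1)$, we have $F_\mu(a(p))\ge p$ and $a$ is constant on $[p,F_\mu(a(p))]\cap(0,1)$. By~\eqref{incr} so is $c$, whence $T(a(p))=c(p)$. As $a$ has law $\mu$, we conclude that $T\#\mu=\mud$ and $\int|x-T(x)|^\rho\mu(dx)=\|a-c\|_\rho^\rho=\|h\|_\rho^\rho$.
\end{proof}

\begin{remark}
By \cite[Proposition~2.17]{San}, the quantile coupling is optimal for the cost $\theta(x-y)$ whenever $\theta:\R\to\R_+$ is convex. Lemma~\ref{lemsort} gives $\int_0^1\theta(h)\le\int_0^1\theta(f)$, so the proof of (ii) also shows that $\mud$ is optimal for all these costs, a fact known from~\cite{GRSST,BBP}.
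\end{remark}

\section{Approximation of an ordered pair}\label{secapprox}

The following estimate is what makes the projection useful for sampling. The argument is that of~\cite{ACJ}, written with random variables.

\begin{proposition}[{\cite[Proposition~3.1]{ACJ}}]\label{propapprox}
Let $\rho\ge1$ and $\mu,\nu,\mu',\nu'\in\cP_\rho(\R^d)$ with $\mu\lecx\nu$. Then
\begin{equation}\label{boundV}
V_\rho(\mu',\nu')\le W_\rho(\mu,\mu')+W_\rho(\nu,\nu').
\end{equation}
Every minimizer $\eta$ of $W_\rho(\mu',\cdot)$ on $\Pdown(\nu')$ satisfies $W_\rho(\mu,\eta)\le2W_\rho(\mu,\mu')+W_\rho(\nu,\nu')$.
\end{proposition}

\begin{proof}
Take a Markov chain $(X',X,Y,Y')$ with marginals $\mu',\mu,\nu,\nu'$, whose first and last steps are optimal for $W_\rho$ and whose middle step is a martingale kernel. Then $\E[Y-X|X']=0$, so that
$$X'-\E[Y'|X']=\E\big[(X'-X)+(Y-Y')\,\big|\,X'\big].$$
Taking $L^\rho$ norms gives~\eqref{boundV}. By Theorem~\ref{thmd}, $W_\rho(\mu',\eta)=V_\rho(\mu',\nu')$, and the triangle inequality concludes.
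\end{proof}

\section{Projection of $\nu$ on the measures above $\mu$ in the convex order}\label{secnu}

Let $\rho\ge1$ and $\mu,\nu\in\cP_\rho(\R^d)$. The existence of the second projection needs no new compactness argument. Take $(X,Y)$ optimal in~\eqref{defV} and set
$$Z=Y+X-\E[Y|X].$$
(A translation of this kind serves in~\cite{ACJ} to prove an error bound. For $\rho=2$, see also the correspondence between the martingales attached to the two projections in~\cite{GLS}.) Then $\E[Z|X]=X$, so the law of $Z$ belongs to $\Pup(\mu)$, and $\|Z-Y\|_\rho=V_\rho(\mu,\nu)$. Conversely, let $(Z,Y)$ be any coupling of some $\eta\in\Pup(\mu)$ with $\nu$. Gluing it to a martingale coupling of $\mu$ and $\eta$, we obtain $X\sim\mu$ with $\E[Z|X]=X$, and
$$V_\rho(\mu,\nu)\le\big\|X-\E[Y|X]\big\|_\rho=\big\|\E[Z-Y|X]\big\|_\rho\le\|Z-Y\|_\rho.$$
Hence the infimum of $W_\rho(\nu,\cdot)$ on $\Pup(\mu)$ is attained and equals $V_\rho(\mu,\nu)$.

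When $\rho>1$ and $\nu$ is absolutely continuous, uniqueness follows as in~\cite{ACJ} from \cite[Theorem~6.2.4]{AGS}: in this case, every $W_\rho$-optimal plan from $\nu$ to a measure of $\cP_\rho(\R^d)$ is carried by the graph of a map. Indeed, let $\pi_1,\pi_2$ be optimal plans from $\nu$ to two minimizers $\eta_1,\eta_2$. The plan $(\pi_1+\pi_2)/2$ has cost $V_\rho^\rho(\mu,\nu)$ and its second marginal lies in $\Pup(\mu)\cap\cP_\rho(\R^d)$, so it is optimal. The graph which carries it also carries $\pi_1$ and $\pi_2$. Thus $\eta_1$ and $\eta_2$ are the images of $\nu$ by the same map.

Let now $\mu,\nu\in\cP_1(\R)$, with the notation of Section~\ref{secd1}. The function $b+h$ is non-decreasing, left-continuous and integrable, hence the quantile function of a measure $\nuu$. Since $B+\psi\le A$ with equality at $1$, \eqref{cxq} gives $\mu\lecx\nuu$. For any $\eta\in\Pup(\mu)$, the function $f=F_\eta^{-1}-b$ satisfies~\eqref{below}, again by~\eqref{cxq}. So Lemma~\ref{lemsort} yields
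$$W_\rho(\nu,\eta)=\|f\|_\rho\ge\|h\|_\rho=W_\rho(\nu,\nuu)\quad\text{for all }\rho\ge1.$$
If $\rho>1$ and $\mu,\nu\in\cP_\rho(\R)$, equality forces $f=h$, that is $\eta=\nuu$. Finally, the least concave majorant of $q\mapsto\int_q^1(a-b)=G(1)-G(q)$ is $\tilde\psi(q)=G(1)-\psi(q)=\int_q^1h$.

We have proved the first two parts of the next theorem. The third follows from the first, from~\eqref{boundV} and from the triangle inequality. The value of the minimum in (i) is the equality of the two projection distances in \cite[Corollary~4.2]{ACJ}.

\begin{theorem}[{\cite[Theorem~4.1]{ACJ}}]\label{thmnu}
Let $\rho\ge1$.
\begin{enumerate}
\item[(i)] For $\mu,\nu\in\cP_\rho(\R^d)$, $\min_{\eta\in\Pup(\mu)}W_\rho(\nu,\eta)=V_\rho(\mu,\nu)$. The minimizer is unique if $\rho>1$ and either $\nu$ is absolutely continuous or $d=1$.
\item[(ii)] For $\mu,\nu\in\cP_1(\R)$, let $\tilde\psi$ be the least concave majorant of $q\mapsto\int_q^1(F_\mu^{-1}-F_\nu^{-1})$. The relation
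$$\int_q^1F_{\nuu}^{-1}=\tilde\psi(q)+\int_q^1F_\nu^{-1},\qquad q\in[0,1],$$
defines a measure $\nuu\in\Pup(\mu)$, independent of $\rho$, which minimizes $W_\rho(\nu,\cdot)$ on $\Pup(\mu)$.
\item[(iii)] For $\mu,\nu,\mu',\nu'\in\cP_\rho(\R^d)$ with $\mu\lecx\nu$, every minimizer $\eta$ of $W_\rho(\nu',\cdot)$ on $\Pup(\mu')$ satisfies $W_\rho(\eta,\nu)\le W_\rho(\mu,\mu')+2W_\rho(\nu,\nu')$.
\end{enumerate}
\end{theorem}

\appendix
\section{A technical lemma}

\begin{lemma}\label{lemhull}
Let $H:[0,1]\to\R$ be continuous and $K=\co H$. Then $K$ is continuous, $K(0)=H(0)$, $K(1)=H(1)$, and $K$ is affine on every open interval contained in $\{K<H\}$.
\end{lemma}

\begin{proof}
Given $\varepsilon>0$, the affine function $q\mapsto H(0)-\varepsilon-Lq$ lies below $H$ for $L$ large enough, so that $H(0)-\varepsilon-Lq\le K(q)\le H(q)$. Hence $K(0)=H(0)$ and $K$ is continuous at $0$. The same holds at $1$, and $K$ is continuous on $(0,1)$ by convexity. If $K(q)<H(q)$, choose $r<q<s$ so close to $q$ that $\max_{[r,s]}K\le\min_{[r,s]}H$. Replacing $K$ on $[r,s]$ by its chord gives a convex function between $K$ and $H$, which must be $K$. So $K$ is affine near each point of $\{K<H\}$, and therefore on each interval contained in this set.
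\end{proof}

\begin{thebibliography}{99}

\bibitem{ACJ} A.~Alfonsi, J.~Corbetta and B.~Jourdain. Sampling of probability measures in the convex order by Wasserstein projection. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.}, 56(3):1706--1729, 2020. arXiv:1709.05287.

\bibitem{AJ} A.~Alfonsi and B.~Jourdain. Wasserstein projections in the convex order: regularity and characterization in the quadratic Gaussian case. arXiv:2506.23981, 2025.

\bibitem{AGS} L.~Ambrosio, N.~Gigli and G.~Savar\'e. \emph{Gradient flows in metric spaces and in the space of probability measures}. Birkh\"auser, second edition, 2008.

\bibitem{BBP} J.~Backhoff-Veraguas, M.~Beiglb\"ock and G.~Pammer. Weak monotone rearrangement on the line. \emph{Electron. Commun. Probab.}, 25, 2020. arXiv:1902.05763.

\bibitem{BB} R.~E. Barlow and H.~D. Brunk. The isotonic regression problem and its dual. \emph{J. Amer. Statist. Assoc.}, 67:140--147, 1972.

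\bibitem{BGMN} D.~P. Bourne, T.~Gallou\"et, Q.~M\'erigot and A.~Natale. Semi-discrete convex order and Laguerre tessellation fitting. arXiv:2606.29913, 2026.

\bibitem{GLS} N.~Gozlan, T.~Le~Gouic and P.-M. Samson. On the quadratic barycentric transport problem. arXiv:2509.04935, 2025.

\bibitem{GRSST} N.~Gozlan, C.~Roberto, P.-M. Samson, Y.~Shu and P.~Tetali. Characterization of a class of weak transport-entropy inequalities on the line. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.}, 54(3):1667--1693, 2018.

\bibitem{GRST} N.~Gozlan, C.~Roberto, P.-M. Samson and P.~Tetali. Kantorovich duality for general transport costs and applications. \emph{J. Funct. Anal.}, 273(11):3327--3405, 2017.

\bibitem{JMP} B.~Jourdain, W.~Margheriti and G.~Pammer. Lipschitz continuity of the Wasserstein projections in the convex order on the line. \emph{Electron. Commun. Probab.}, 28, article no.~18, 2023.

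\bibitem{KKN} J.~Kim, Y.-H. Kim and A.~Natale. Stability of Wasserstein projections in convex order via metric extrapolation. arXiv:2507.19221, 2025.

\bibitem{San} F.~Santambrogio. \emph{Optimal transport for applied mathematicians}. Birkh\"auser, 2015.

\bibitem{ShSh} M.~Shaked and J.~G. Shanthikumar. \emph{Stochastic orders}. Springer, 2007.

\bibitem{Shu} Y.~Shu. From Hopf--Lax formula to optimal weak transfer plan. arXiv:1609.03405.

\bibitem{Strassen} V.~Strassen. The existence of probability measures with given marginals. \emph{Ann. Math. Statist.}, 36:423--439, 1965.

\bibitem{Veinott} A.~F. Veinott, Jr. Least $d$-majorized network flows with inventory and statistical applications. \emph{Management Sci.}, 17(9):547--567, 1971.

\end{thebibliography}

\end{document}
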